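\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\Osc{\mathcal{O}}
\def\F{\mathscr{F}}
\def\x{\mathbf{x}}
\def\f{\mathbf{f}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Cc{\mathscr{C}_c^{\infty}}
\def\BMO{\operatorname{BMO}}
\def\CMO{\operatorname{CMO}}
\def\Dini{\mathrm{Dini}}
\def\size{\mathrm{size}}
\def\CZ{\mathrm{CZ}}
\def\WBP{\mathrm{WBP}}
\def\loc{\mathrm{loc}}
\def\dist{\operatorname{dist}}
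\def\sgn{\operatorname{sgn}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Compactness under the Dini condition]{A multilinear $T1$ theorem for compactness under the optimal Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge1$ and let $T$ be an $m$-linear singular integral whose kernel satisfies the classical Dini condition. We prove that $T$ is compact if and only if its normalized kernel vanishes at infinity, it has the weak compactness property, and $T$ and its transposes map $(1,\dots,1)$ into $\mathrm{CMO}$. Here compactness may be taken on one tuple of Lebesgue spaces, or on all weighted Lebesgue spaces with all endpoints included. It is also equivalent to a compact dyadic representation on one fixed grid, and to approximability by smooth finite-rank operators in the Calder\'on--Zygmund norm. Earlier compact $T1$ theorems needed a H\"older or a $\log^{1/2}$-Dini kernel. The Dini condition is optimal: for every modulus of continuity that violates it, we construct a bounded non-compact operator satisfying all the other hypotheses. Along the way we prove the multilinear $T1$ theorem for boundedness under the Dini condition, and show that the condition is optimal there too.
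\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Journ\'e \cite{DJ} showed that a singular integral with a H\"older continuous kernel is bounded on $L^2(\Rn)$ exactly when it is weakly bounded and $T1,T^*1\in\BMO$. Multilinear forms of this criterion were found by Christ and Journ\'e \cite{CJ} and by Grafakos and Torres \cite{GT}. A criterion of the same kind for compactness is due to Villarroya \cite{Vil}; simpler formulations were given later in \cite{MS,BLOT}.

Two independent works carried the compact theory to multilinear operators with H\"older kernels. Fragkos, Green, and Wick \cite{FGW} characterized compactness of $m$-linear Calder\'on--Zygmund operators by wavelet testing conditions. Cao, Liu, Si, and Yabuta \cite{CLSY} treated bilinear operators. They proved that three vanishing hypotheses are equivalent to a compact dyadic representation, to weighted compactness, and to weighted compactness at the endpoints $L^1\times L^1$ and $L^\infty\times L^\infty$. Their theorem is the starting point of this paper.

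How smooth must the kernel be for such results to hold? For a modulus of continuity $\omega$, write $\omega\in\Dini_\alpha$ if
\[
\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^{\alpha}\frac{dt}{t}<\infty .
\]
The case $\alpha=0$ is the Dini condition. For a long time the $T1$ theorem for boundedness was known only under $\Dini_{1/2}$; see \cite{Fig,DYY,GH}, and \cite{AMV} for multilinear operators. Jinsong Li \cite{JLi} recently proved a compact bilinear $T1$ theorem under this same condition. Then Kangwei Li \cite{KLi} proved the \emph{linear} $T1$ theorem for \emph{boundedness} under the Dini condition, which answered a question of Lerner and Ombrosi \cite{LO}. To our knowledge, the Dini case remained open for compactness, even for linear operators, and for boundedness of multilinear operators. We settle both problems, and we show that no weaker modulus of continuity will do.

There are three obstacles. First, the representations in \cite{AMV,JLi} attach the coefficient $\omega(2^{-k})$ to a model operator whose norm is estimated by $\sqrt k$, so they cannot be summed term by term beyond $\Dini_{1/2}$. Second, the argument of \cite{KLi} rests on Plancherel's theorem, and it cannot be applied to $T(\,\cdot\,,f_2,\dots,f_m)$, because the $T1$ conditions for this linear operator are not among the hypotheses. Third, the Kolmogorov--Riesz conditions do not characterize precompactness in weak Lebesgue spaces (see \cite{CLSY}), which makes the endpoints hard to reach by extrapolation.

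\subsection{The main theorem}
For $\x=(x_0,\dots,x_m)\in(\Rn)^{m+1}$ put $d(\x):=\max_{i,j}|x_i-x_j|$. Given an $m$-linear operator $T$ with kernel $K$, we write
\[
\Lambda(f_0,\dots,f_m):=\langle T(f_1,\dots,f_m),f_0\rangle,
\]
and we denote the transposes by $T^{*0}=T,T^{*1},\dots,T^{*m}$. For cubes, $Q\to\infty$ means that $|c_Q|+|\log\ell(Q)|\to\infty$. If $Q=z+[0,\ell)^n$, then $\varphi^Q(x):=\varphi((x-z)/\ell)$. The standard dyadic grid is denoted by $\D$, and $T$ has the \emph{weak boundedness property} if
\[
C_{\WBP}:=\sup_{Q\in\D}|Q|^{-1}|\Lambda(\one_Q,\dots,\one_Q)|<\infty .
\]
The remaining definitions are in Section \ref{sec:pre}. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $d(\x)^{mn}K(\x)\to0$ as $|x_0|+|\log d(\x)|\to\infty$.
\item[(H2)] (Weak compactness.) $|Q|^{-1}\Lambda(\one_Q,\dots,\one_Q)\to0$ as $Q\to\infty$ in $\D$.
\item[(H3)] $T^{*a}(1,\dots,1)\in\CMO(\Rn)$ for $a=0,\dots,m$.
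\end{itemize}
Throughout, $\frac1p=\sum_{i=1}^m\frac1{p_i}$ and $w=\prod_{i=1}^mw_i$. A multilinear operator is \emph{compact} if it maps the product of the unit balls to a precompact set.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $T$ be an $m$-linear operator associated with a Dini kernel. The following are equivalent.
\begin{itemize}
\item[(a)\phantom{$'$}] $T$ satisfies \textup{(H1)}, \textup{(H2)}, and \textup{(H3)}.
\item[(a)$'$] $T$ has the weak boundedness property, \textup{(H3)} holds, and for all $\varphi_0,\dots,\varphi_m\in\Cc(\Rn)$ we have $|Q|^{-1}\Lambda(\varphi_0^Q,\dots,\varphi_m^Q)\to0$ as $Q\to\infty$.
\item[(b)\phantom{$'$}] $T$ has a compact dyadic representation (Definition \ref{def:rep}).
\item[(b)$'$] For each $\eps>0$ there is a smooth finite-rank operator $R$ with $\|T-R\|_{\CZ}<\eps$ (Definition \ref{def:op}).
\item[(c)\phantom{$'$}] $T$ extends to a compact operator $\prod_iL^{p_i}(w_i^{p_i})\to L^p(w^p)$ for all $\vec p\in(1,\infty]^m$ with $p<\infty$ and all $\vec w\in A_{\vec p}$.
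\item[(d)\phantom{$'$}] $T$ extends to a compact operator $\prod_iL^{p_i}\to L^{p,\infty}$ for some $\vec p\in[1,\infty]^m$ with $p<\infty$.
\item[(d)$'$] $T$ extends to a compact operator $\prod_iL^{p_i}(w_i^{p_i})\to L^{p,\infty}(w^p)$ for all $\vec p\in[1,\infty]^m$ with $p<\infty$ and all $\vec w\in A_{\vec p}$.
\item[(e)\phantom{$'$}] $T$ extends to a compact operator $(L^\infty)^m\to\CMO$.
\item[(e)$'$] $T$ extends to a compact operator $\prod_iL^{\infty}(w_i^{\infty})\to\CMO_\lambda(w^\infty)$ for all $\vec w\in A_{(\infty,\dots,\infty)}$ and all $0<\lambda\le\frac1m$.
\end{itemize}
\end{theorem}

The main gain over \cite[Theorem 1.1]{CLSY} and \cite{FGW,JLi} is the regularity. For instance, a modulus that behaves like $(\log\frac1t)^{-\beta}$ near $0$ is now allowed for every $\beta>1$, whereas \cite{JLi} needs $\beta>\frac32$. There are further differences from \cite{CLSY}. The degree $m$ is arbitrary, (H1) restricts only the size of $K$, and (H2) involves one grid. Also, (d)$'$ includes mixed endpoints such as $L^1\times L^2$ and $L^1\times L^\infty$, and (e)$'$ includes $\lambda=\frac1m$. The representation in (b) differs from the averaged one in \cite{CLSY}.

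Our second result shows that the compact $T1$ theorem holds for the class of $\omega$-kernels \emph{if and only if} $\omega$ satisfies the Dini condition.

\begin{theorem}\label{thm:sharp}
Let $m,n\ge1$ and let $\omega$ be a modulus of continuity with $\int_0^1\omega(t)\frac{dt}t=\infty$. There are $m$-linear operators $T_1,T_2$, associated with $\omega$-kernels and satisfying \textup{(H1)--(H3)}, with the following property. Whenever $p,p_1,\dots,p_m\in(1,\infty)$, the operator $T_1$ is bounded but not compact from $\prod_iL^{p_i}$ to $L^p$, and $T_2$ is unbounded.
\end{theorem}

The example $T_2$ shows that the regularity in \cite{KLi}, and in Theorem \ref{thm:T1} below, is also optimal. We prove Theorem \ref{thm:main} along the following lines:
\begin{gather*}
\text{(a)}\Longrightarrow\text{(b)}\Longrightarrow\text{(b)}'\Longrightarrow\text{(c)},\ \text{(d)}',\ \text{(e)}',\\
\text{(c) or (d)}'\Longrightarrow\text{(d)},\qquad\text{(e)}'\Longrightarrow\text{(e)},\qquad
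\text{(d) or (e)}\Longrightarrow\text{(a)}'\Longrightarrow\text{(a)}.
\end{gather*}
The two implications that end in (d) and (e) follow by taking $w_i\equiv1$. We now describe the tools behind the others.

\subsection{Compact dyadic representation}\label{sec:intro-rep}
A \emph{box} is a product $W=Q_0\times\dots\times Q_m$ of cubes of $\D$ with a common side length $\ell(W)$, that is, a standard dyadic cube of $\R^{(m+1)n}$. We call $W$ \emph{near} if $\inf_Wd<4\ell(W)$. Let $\W$ be the set of boxes whose dyadic parent is near.

A \emph{block} on $W\in\W$ is a bounded function $H$ that vanishes outside $W$ and has integral zero. Its \emph{marginal} $H^a(x_a)$ is obtained by integrating out all variables except $x_a$. Let $E_{W,k}$ denote averaging over the boxes of side $2^{-k}\ell(W)$, and put
\[
\eps_k(H):=\ell(W)^{mn}\|H-E_{W,k}H\|_{L^\infty},\qquad k\ge0 .
\]
In particular, $\eps_0(H)=\ell(W)^{mn}\|H\|_{L^\infty}$. For $\f=(f_0,\dots,f_m)$ define the paraproducts and the corrected block forms by
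\[
\Pi_b^a(\f):=\sum_{I\in\D}\langle b,\Delta_If_a\rangle\prod_{i\ne a}\langle f_i\rangle_I,
\qquad
U_H(\f):=\int H\,(f_0\otimes\dots\otimes f_m)-\sum_{a=0}^m\Pi^a_{H^a}(\f).
\]

\begin{definition}\label{def:rep}
A \emph{compact dyadic representation} of $T$ is an identity
\begin{equation}\label{eq:rep}
\Lambda(\f)=\sum_{a=0}^m\Pi^a_{b_a}(\f)+\sum_{W\in\W}U_{K_W}(\f),\qquad f_i\in L_c^\infty(\Rn),
\end{equation}
in which $b_a\in\CMO$, each $K_W$ is a block on $W$, $\sum_{k\ge0}\sup_W\eps_k(K_W)<\infty$, and the set $\{W:\eps_0(K_W)>\eta\}$ is finite for every $\eta>0$.
\end{definition}

The series in \eqref{eq:rep} converges because of the next estimate, which is the core of the paper. By a \emph{H\"older tuple} we mean $p_0,\dots,p_m\in(1,\infty)$ with $\sum_{i=0}^m\frac1{p_i}=1$.

\begin{theorem}\label{thm:block}
For every family of blocks $H_W$ on $W\in\W$ and every H\"older tuple,
\[
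\sum_{W\in\W}|U_{H_W}(\f)|\lesssim\Big(\sum_{k\ge0}\sup_{W\in\W}\eps_k(H_W)\Big)\prod_{i=0}^m\|f_i\|_{L^{p_i}} .
\]
\end{theorem}

It yields the multilinear $T1$ theorem for Dini kernels.

\begin{theorem}\label{thm:T1}
Let $T$ be an $m$-linear operator associated with a Dini kernel $K$, and fix a H\"older tuple. Then $\Lambda$ is bounded on $\prod_{i=0}^mL^{p_i}$ if and only if $C_{\WBP}<\infty$ and $b_a:=T^{*a}(1,\dots,1)\in\BMO$ for $a=0,\dots,m$. Its norm is at most a constant times $\|K\|_{\Dini}+C_{\WBP}+\sum_a\|b_a\|_{\BMO}$.
\end{theorem}

For $m=1$ and $p_0=p_1=2$ this is the theorem of Kangwei Li \cite{KLi}, up to the choice of test functions. Two devices in our proof also drive his: the fine scales of the kernel are grouped into ranges of lengths $1,2,4,\dots$, and each piece of the kernel is corrected by its own paraproducts. The same grouping was used for rough kernels in \cite{HRT}. Expanding $\Lambda$ over boxes goes back to \cite{Fig,BCR}, and Whitney decompositions of kernels to \cite{RS}. What is new here is that on a fixed grid the corrections add up \emph{exactly} to the paraproducts with symbols $T^{*a}(1,\dots,1)$, and that each corrected block is controlled pointwise by two square functions and $m-1$ maximal functions. As a result we need neither Plancherel's theorem nor the $T1$ theorem for smooth kernels.

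\subsection{Weighted and endpoint compactness}
All weighted and endpoint conclusions come from (b)$'$. We call a family $\mathcal S$ of cubes \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\frac12 9^{-n}|Q|$. Put $\mathcal A_{\mathcal S}\vec f:=\sum_{Q\in\mathcal S}\prod_{i=1}^m\langle|f_i|\rangle_Q\one_Q$.

\begin{theorem}\label{thm:lattice}
Let $X_1,\dots,X_m$ be quasi-normed function lattices continuously embedded in $L^1_{\loc}(\Rn)$, and let $Y\supset\Cc(\Rn)$ be a quasi-Banach function lattice. Suppose that the sparse operators $\mathcal A_{\mathcal S}$ are uniformly bounded from $\prod_iX_i$ to $Y$. Then every $T$ that is associated with a Dini kernel and satisfies \textup{(H1)--(H3)} extends to a compact operator from $\prod_iX_i$ to $Y$.
\end{theorem}

The idea of obtaining weighted compactness from sparse bounds with small constants is due to Stockdale, Villarroya, and Wick \cite{SVW}, who treated linear operators with H\"older kernels.

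\subsection{Structure of the paper}
Section \ref{sec:pre} collects definitions, quoted results, and three lemmas. Section \ref{sec:rep} proves Theorems \ref{thm:block} and \ref{thm:T1} and (a)$\Rightarrow$(b). Section \ref{sec:approx} proves (b)$\Rightarrow$(b)$'$. Weighted and endpoint compactness is derived in Section \ref{sec:weighted}, and the converse implications in Section \ref{sec:nec}. The examples of Theorem \ref{thm:sharp} are built in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item On $\Rn$ and on $\R^{(m+1)n}$, $|\cdot|$ is the $\ell^\infty$ norm. Thus $|d(\x)-d(\x')|\le2|\x-\x'|$.
\item A cube is a set $Q=z+[0,\ell)^n$. It has center $c_Q$ and side $\ell(Q)=\ell$. Its concentric dilates are $AQ$, and $Q^*:=9Q$. We write $\langle f\rangle_Q:=|Q|^{-1}\int_Qf$ and $\langle f,g\rangle:=\int fg$.
\item $\F_0$ is the class of bounded functions of cubes that tend to $0$ as $Q\to\infty$.
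\item $L_c^\infty$ consists of the bounded functions with compact support. We write $\vec f=(f_1,\dots,f_m)$ and $\vec f\one_E=(f_1\one_E,\dots,f_m\one_E)$.
\item $\D_j$ is the set of cubes in $\D$ of side $2^{-j}$, $E_j$ is the corresponding averaging operator, $D_j:=E_{j+1}-E_j$, and $\Delta_If:=\one_ID_jf$ for $I\in\D_j$. The same symbols are used on $\R^{(m+1)n}$. A \emph{step function} is a finite linear combination of indicators of dyadic cubes.
\item $Sf:=(\sum_j|D_jf|^2)^{1/2}$, $M$ is the Hardy--Littlewood maximal operator, and $\M\vec f(x):=\sup_{Q\ni x}\prod_{i=1}^m\langle|f_i|\rangle_Q$.
\item A function lattice is a space of measurable functions such that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$.
\item Implicit constants may depend on $m$, $n$, exponents, and weights. Dependence on $T$ is shown as $\lesssim_T$.
\end{itemize}

\subsection{Multilinear Calder\'on--Zygmund operators}
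A \emph{modulus of continuity} is a continuous, nondecreasing, subadditive function $\omega$ on $[0,1]$ with $\omega(0)=0$.

\begin{definition}\label{def:ker}
For a measurable function $K$ on $\{d>0\}$ and an integer $k\ge0$, let
\begin{gather*}
\|K\|_{\size}:=\sup_{\x}d(\x)^{mn}|K(\x)|,\qquad
\theta_k(K):=\sup_{|\x-\x'|\le2^{-k-2}d(\x)}d(\x)^{mn}|K(\x)-K(\x')|,\\
\|K\|_{\Dini}:=\|K\|_{\size}+\sum_{k\ge0}\theta_k(K).
\end{gather*}
We call $K$ a \emph{Dini kernel} if $\|K\|_{\Dini}<\infty$. We call it an \emph{$\omega$-kernel} if $\|K\|_{\size}<\infty$ and $\theta_k(K)\le C\omega(2^{-k})$ for all $k$.
\end{definition}

Moving one variable at a time shows that this notion of $\omega$-kernel agrees with the usual one. If $\omega\in\Dini_0$, every $\omega$-kernel is a Dini kernel. In the definition of $\theta_k$ we have $d(\x')\ge d(\x)/2$, so
\begin{equation}\label{eq:theta-size}
\theta_k(K)\le(1+2^{mn})\|K\|_{\size}.
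\end{equation}

\begin{definition}\label{def:op}
As in \cite{CLSY}, an \emph{$m$-linear operator} is an $m$-linear map $T:(L_c^\infty)^m\to L^1_{\loc}$ that has transposes $T^{*a}$ of the same type. Thus $\Lambda(\f)$ is the pairing of $f_a$ with $T^{*a}$ applied to the other $m$ functions. We say that $T$ is \emph{associated with} $K$ if $\Lambda(\f)=\int K\,(f_0\otimes\dots\otimes f_m)$ whenever two of the $f_i$ have disjoint supports. Let $\|\Lambda\|$ be the norm of $\Lambda$ on $(L^{m+1})^{m+1}$, and set
\[
\|T\|_{\CZ}:=\|\Lambda\|+\|K\|_{\Dini}.
\]
A \emph{smooth finite-rank operator} is one whose form is a finite sum of terms $\prod_{i=0}^m\langle f_i,\psi_i\rangle$ with $\psi_i\in\Cc(\Rn)$.
\end{definition}

No boundedness of $T$ is assumed. However, the existence of the transposes makes $\Lambda$ \emph{separately continuous}: in any one argument we may pass to the limit along a uniformly bounded, a.e.\ convergent sequence supported in a fixed bounded set. Note also that Definitions \ref{def:ker} and \ref{def:op} are symmetric in the indices $0,\dots,m$.

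\subsection{$\BMO$ and $\CMO$ spaces}
For $\lambda>0$ let $\Osc_\lambda(g;Q):=\inf_c\langle|g-c|^\lambda\rangle_Q^{1/\lambda}$. Then $\|g\|_{\BMO}:=\sup_Q\Osc_1(g;Q)$, and $\CMO$ is the closure of $\Cc$ in $\BMO$. By Uchiyama's theorem \cite{Uch}, $g\in\CMO$ if and only if $\Osc_1(g;\cdot)\in\F_0$.

Following \cite{CLSY}, for a locally bounded weight $w$ let $\BMO_\lambda(w^\infty)$ be the space of functions, modulo constants, with finite quasi-norm $\sup_Q(\esssup_Qw)\Osc_\lambda(g;Q)$. It is complete: a Cauchy sequence converges in $L^\lambda(Q)$ modulo constants for every $Q$, and each $\Osc_\lambda(\cdot\,;Q)$ passes to the limit. The closed subspace $\CMO_\lambda(w^\infty)$ consists of those $g$ for which $Q\mapsto(\esssup_Qw)\Osc_\lambda(g;Q)$ lies in $\F_0$. For $w\equiv1$ these spaces are $\BMO$ and $\CMO$, with equivalent quasi-norms \cite[Section 2.5]{CLSY}.

We use dyadic $\mathrm H^1$--$\BMO$ duality in the form
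\begin{equation}\label{eq:H1}
\sum_{I\in\D}|\gamma_I||\langle b,\Delta_If\rangle|\lesssim\|b\|_{\BMO}\Big\|\Big(\sum_{I\in\D}|\gamma_I|^2|\Delta_If|^2\Big)^{\frac12}\Big\|_{L^1},
\end{equation}
for arbitrary scalars $\gamma_I$. For every H\"older tuple it gives
\begin{equation}\label{eq:para}
|\Pi_b^a(\f)|\lesssim\|b\|_{\BMO}\int Sf_a\prod_{i\ne a}Mf_i\lesssim\|b\|_{\BMO}\prod_i\|f_i\|_{L^{p_i}} .
\end{equation}
A block satisfies $\|H^a\|_{L^\infty}\le\eps_0(H)$. Hence, by H\"older's inequality and \eqref{eq:para},
\begin{equation}\label{eq:single}
|U_H(\f)|\lesssim\eps_0(H)\prod_i\|f_i\|_{L^{p_i}} .
\end{equation}

\subsection{Muckenhoupt weights}
We write $\|f\|_{L^p(w^p)}:=\|fw\|_{L^p}$ for $0<p\le\infty$, and $L^{p,\infty}(w^p)$ is the weak space for the measure $w^p\,dx$. For $\vec p\in[1,\infty]^m$, the class $A_{\vec p}$ is defined by
\[
[\vec w]_{A_{\vec p}}:=\sup_Q\langle w^p\rangle_Q^{1/p}\prod_{i=1}^m\langle w_i^{-p_i'}\rangle_Q^{1/p_i'}<\infty,
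\]
with essential suprema in place of averages when an exponent is infinite. In particular $L^{p_i}(w_i^{p_i})$ embeds continuously in $L^1_{\loc}$, and $w\in L^p_{\loc}$. We quote three facts. For the first two see \cite{LOPTT}, and \cite{Nie}, \cite[Section 2.6]{CLSY} for infinite exponents. The third is \cite[Theorem 2.1]{CMP}.
\begin{itemize}
\item[(W1)] Let $\vec w\in A_{\vec p}$. If $p<\infty$, then $w^p\in A_\infty$. If $p=\infty$, then each $w_i^{-1}\in A_\infty$.
\item[(W2)] If $\vec w\in A_{\vec p}$ and $p<\infty$, then $\M$ is bounded from $\prod_iL^{p_i}(w_i^{p_i})$ to $L^{p,\infty}(w^p)$, and to $L^p(w^p)$ when all $p_i>1$.
\item[(W3)] Suppose a family of pairs of nonnegative functions satisfies $\int Fv\le C\int Gv$ for all $v\in A_\infty$, with $C$ controlled by $[v]_{A_\infty}$. Then the corresponding inequality holds in $L^p(v)$ and in $L^{p,\infty}(v)$, for all $0<p<\infty$ and $v\in A_\infty$, whenever its left side is finite.
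\end{itemize}
For $v\in A_\infty$ and a sparse family we have $v(Q)\lesssim v(E_Q)$, so $\int(\mathcal A_{\mathcal S}\vec f)v\lesssim\int(\M\vec f)v$. Apply (W3) to finite subfamilies, and then use (W1) and (W2). For $\vec w\in A_{\vec p}$ and $p<\infty$ we obtain, uniformly in $\mathcal S$,
\begin{equation}\label{eq:sparse-w}
\mathcal A_{\mathcal S}:\prod_iL^{p_i}(w_i^{p_i})\to
\begin{cases}L^{p,\infty}(w^p),&\vec p\in[1,\infty]^m,\\ L^p(w^p),&\vec p\in(1,\infty]^m.\end{cases}
\end{equation}

\subsection{Technical lemmas}
In the first two lemmas, $T$ is associated with a Dini kernel $K$, and $\theta_k=\theta_k(K)$.

\begin{lemma}\label{lem:far}
Let $f_i\in L_c^\infty$, let $Q$ be a cube, let $j\ge0$, and put $G:=T\vec f-T(\vec f\one_{2^jQ^*})$. Then for a.e.\ $x,x'\in Q$,
\[
|G(x)-G(x')|\lesssim\sum_{k\ge j}\theta_k\prod_{i=1}^m\langle|f_i|\rangle_{2^{k+1}Q^*}.
\]
\end{lemma}

\begin{proof}
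By telescoping, $G$ is a sum of $m$ terms, each with one argument vanishing on $2^jQ^*$. So for a.e.\ $x\in Q$, $G(x)$ is the integral of $K(x,\vec y)\prod_if_i(y_i)$ over the complement of $(2^jQ^*)^m$. On $(2^{k+1}Q^*)^m\setminus(2^kQ^*)^m$ we have $d(x,\vec y)\ge2^{k+2}\ell(Q)$, and hence $|K(x,\vec y)-K(x',\vec y)|\le\theta_k(2^k\ell(Q))^{-mn}$. Sum over $k\ge j$.
\end{proof}

Let $B_J:=[-2^J,2^J)^n$. By Lemma \ref{lem:far}, $T^{*a}(\one_{B_J},\dots,\one_{B_J})$ converges as $J\to\infty$ in $L^1(Q)$ modulo constants, for each cube $Q$. The limit is by definition $T^{*a}(1,\dots,1)$. Put
\[
\tau(Q):=|Q|^{-1}\sup\{|\Lambda(\f)|:|f_i|\le\one_Q\text{ for }0\le i\le m\}.
\]
The same lemma gives, for all $j\ge0$,
\begin{equation}\label{eq:T1osc}
\Osc_1(T^{*a}(1,\dots,1);Q)\lesssim2^{jn}\tau(2^jQ^*)+\sum_{k\ge j}\theta_k .
\end{equation}

For a box $W=Q_0\times\dots\times Q_m$ define $\kappa(W):=|W|^{-1}\Lambda(\one_{Q_0},\dots,\one_{Q_m})$. Clearly
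\begin{equation}\label{eq:kappa-norm}
\ell(W)^{mn}|\kappa(W)|\le\|\Lambda\| .
\end{equation}

\begin{lemma}\label{lem:box}
\textup{(i)} If the factors of $W$ are not all equal, then $\int_Wd^{-mn}\lesssim\ell(W)^n$ and $\kappa(W)=\langle K\rangle_W$. Consequently $\ell(W)^{mn}|\kappa(W)|\lesssim\|K\|_{\size}+C_{\WBP}$ for every box.

\textup{(ii)} Let $d(\x)>0$ and $k\ge0$, and let $W\ni\x$ be the box with $2^{-k-3}d(\x)<\ell(W)\le2^{-k-2}d(\x)$. Then
\[
d(\x)^{mn}|K(\x)|\le\theta_k+2^{(k+3)mn}\ell(W)^{mn}|\kappa(W)|.
\]
\end{lemma}

\begin{proof}
(i) Some $Q_i$ is disjoint from $Q_0$. Hence $d(\x)\ge\max_i|x_i-x_0|\ge\dist(x_0,\partial Q_0)$ on $W$. Integrating $d^{-mn}$ in $x_1,\dots,x_m$ therefore gives at most a constant times $1+\log(\ell(W)/\dist(x_0,\partial Q_0))$, and this has integral $\lesssim|Q_0|$ over $Q_0$. The kernel formula applies when $Q_0$ is replaced by $(1-\eta)Q_0$. Let $\eta\to0$ and use separate continuity.

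(ii) Since $d(\x)>\ell(W)$, part (i) applies. Moreover, $|K(\x)-\langle K\rangle_W|\le\theta_kd(\x)^{-mn}$.
\end{proof}

The last lemma combines two known types of square function estimate; compare \cite{AMV} for the factor $\sqrt L$, and \cite{Fig} for neighboring averages.

\begin{lemma}\label{lem:square}
For an integer $L\ge1$ define
\begin{gather*}
s_jf:=\Big(\sum_{k=j}^{j+L-1}|D_kf|^2\Big)^{\frac12},\qquad
N_jf:=\max_{e\in\Z^n,\,|e|\le12}|E_jf(\cdot+2^{-j}e)-E_jf|,\\
G_jf:=s_jf+M(E_{j+L}f-E_jf)+N_jf .
\end{gather*}
Then $\|(\sum_{j\in\Z}(G_jf)^2)^{1/2}\|_{L^q}\lesssim\sqrt L\,\|f\|_{L^q}$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
The first term is handled by $\sum_j(s_jf)^2=L(Sf)^2$. We have $S(E_{j+L}f-E_jf)=s_jf$. So the second term reduces to the first, by the Fefferman--Stein maximal inequality and the $\ell^2$-valued square function inequality.

For the third term fix $e$. Since $E_jf=\sum_{k\ge1}D_{j-k}f$, it suffices to sum over $k\ge1$ the $L^q\to L^q(\ell^2)$ norms of the linear operators
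\[
V_kf:=\big(D_{j-k}f(\cdot+2^{-j}e)-D_{j-k}f\big)_{j\in\Z}.
\]
The function $D_{j-k}f$ is constant on the cubes of $\D_{j-k+1}$, and so on those of $\D_j$. Hence the $j$-th entry of $V_kf$ is $\lesssim MD_{j-k}f$ in absolute value, and $V_k$ has norm $\lesssim1$ for each $q\in(1,\infty)$. That entry vanishes outside the set $Z$ of those $x$ for which $x$ and $x+2^{-j}e$ lie in different cubes of $\D_{j-k+1}$. Both $Z$ and $Z+2^{-j}e$ occupy a proportion $\lesssim2^{-k}$ of each such cube. Thus $\|V_kf\|_{L^2(\ell^2)}^2\lesssim2^{-k}\sum_j\|D_jf\|_{L^2}^2=2^{-k}\|f\|_{L^2}^2$. Interpolation gives geometric decay in $k$ for every $q\in(1,\infty)$.
\end{proof}

\section{Compact dyadic representation}\label{sec:rep}

We begin with the geometry of $\W$. The parent of a near box is near. So $\W$ consists of the near boxes and of the maximal boxes that are not near, which we call \emph{Whitney boxes}. If $W\in\W$, then $d<8\ell(W)$ somewhere on its parent, and hence
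\begin{equation}\label{eq:geom}
d<12\,\ell(W)\quad\text{on }W.
\end{equation}
Thus any two factors of $W$ differ by a translation $\ell(W)e$ with $e\in\Z^n$, $|e|\le12$. In particular, each cube is a factor of boundedly many boxes of $\W$.

\subsection{Blocks of finite depth}

\begin{proposition}\label{pro:depth}
Let $L\ge1$. For $W\in\W$ let $H_W$ be a block on $W$ with $\eps_0(H_W)\le1$ and $H_W=E_{W,L}H_W$. Then, for every H\"older tuple,
\[
\sum_{W\in\W}|U_{H_W}(\f)|\lesssim L\prod_{i=0}^m\|f_i\|_{L^{p_i}} .
\]
\end{proposition}

\begin{proof}
Fix $W=Q_0\times\dots\times Q_m\in\W$ with $\ell(W)=2^{-j}$, and write $H=H_W$. With $G_j$ as in Lemma \ref{lem:square}, we claim that
\begin{equation}\label{eq:local}
|U_H(\f)|\lesssim\sum_{a\ne c}\int_{Q_a}G_jf_a\,G_jf_c\prod_{i\ne a,c}Mf_i\,dx,
\end{equation}
where the sum runs over ordered pairs of distinct indices in $\{0,\dots,m\}$.

Put $\mu_i:=\langle f_i\rangle_{Q_i}$ and $g_i:=E_{j+L}f_i-E_jf_i$. Because $H=E_{W,L}H$, we may replace each $f_i$ by $\mu_i+g_i$ in $\int H\,(f_0\otimes\dots\otimes f_m)$. Expand the product. The term with no $g_i$ vanishes, since $\int H=0$. Next, $|H|\le|Q_a|^{-m}$ and $\langle|g_i|\rangle_{Q_i}\le2\langle|f_i|\rangle_{Q_i}$. So a term containing two factors $g_a$ and $g_c$ is at most a constant times
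\[
|Q_a|\,\langle|g_a|\rangle_{Q_a}\langle|g_c|\rangle_{Q_c}\prod_{i\ne a,c}\langle|f_i|\rangle_{Q_i}
\lesssim\int_{Q_a}Mg_a\,Mg_c\prod_{i\ne a,c}Mf_i\,dx,
\]
where we used \eqref{eq:geom}. This is acceptable for \eqref{eq:local}.

The remaining terms are $\langle H^a,g_a\rangle\prod_{i\ne a}\mu_i$, and we compare them with the paraproducts. The marginal $H^a$ is supported in $Q_a$, has integral zero, is constant on the cubes of $\D_{j+L}$, and is bounded by $1$. Let $\mathcal I$ be the set of dyadic cubes $I\subset Q_a$ with $\ell(I)>2^{-j-L}$. Then $\Delta_IH^a=0$ for $I\notin\mathcal I$, and therefore
\begin{equation}\label{eq:diff}
\langle H^a,g_a\rangle\prod_{i\ne a}\mu_i-\Pi^a_{H^a}(\f)=\sum_{I\in\mathcal I}\gamma_I\langle H^a,\Delta_If_a\rangle,
\qquad
\gamma_I:=\prod_{i\ne a}\mu_i-\prod_{i\ne a}\langle f_i\rangle_I .
\end{equation}
For $I\in\mathcal I$ and $c\ne a$,
\[
\langle f_c\rangle_I-\mu_c=\langle g_c\rangle_I+\big(\langle f_c\rangle_{Q_a}-\langle f_c\rangle_{Q_c}\big).
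\]
Changing one factor at a time in $\gamma_I$, we find that on $I$,
\[
|\gamma_I|\lesssim\sum_{c\ne a}(Mg_c+N_jf_c)\prod_{i\ne a,c}Mf_i .
\]
Also $\sum_{I\in\mathcal I}|\Delta_If_a|^2=(s_jf_a)^2\one_{Q_a}$. Applying \eqref{eq:H1} with $b=H^a$, we see that \eqref{eq:diff} is bounded by the right side of \eqref{eq:local}. This proves the claim.

Now sum \eqref{eq:local} over $W$ and apply the Cauchy--Schwarz inequality in $j$:
\[
\sum_{W\in\W}|U_{H_W}(\f)|\lesssim\sum_{a\ne c}\int_{\Rn}\Big(\sum_j(G_jf_a)^2\Big)^{\frac12}\Big(\sum_j(G_jf_c)^2\Big)^{\frac12}\prod_{i\ne a,c}Mf_i\,dx .
\]
H\"older's inequality and Lemma \ref{lem:square} finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:block}]
Let $\eps_k:=\sup_W\eps_k(H_W)$ and assume that $\sum_k\eps_k<\infty$. For $k'\ge k$ we have $\mathrm{Id}-E_{W,k'}=(\mathrm{Id}-E_{W,k'})(\mathrm{Id}-E_{W,k})$, so $\eps_{k'}\le2\eps_k$. Define the blocks
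\[
H_{W,0}:=E_{W,1}H_W,\qquad H_{W,l}:=(E_{W,2^l}-E_{W,2^{l-1}})H_W,\quad l\ge1 .
\]
Then $\eps_0(H_{W,0})\le\eps_0$ and $\eps_0(H_{W,l})\le\eps_{2^{l-1}}$ for $l\ge1$. The series $\sum_lH_{W,l}$ converges to $H_W$ in $L^\infty$, so $U_{H_W}=\sum_lU_{H_{W,l}}$ by \eqref{eq:single}. Proposition \ref{pro:depth} with $L=2^l$ now gives the required inequality with the factor
\[
\eps_0+\sum_{l\ge1}2^l\eps_{2^{l-1}}\lesssim\eps_0+\sum_{l\ge1}\ \sum_{2^{l-2}<k\le2^{l-1}}\eps_k=\sum_{k\ge0}\eps_k .\qedhere
\]
\end{proof}

\subsection{Decomposition of the operator}
Let $T$ be associated with a Dini kernel $K$, and assume that $C_{\WBP}<\infty$. For $W\in\W$ define
\[
K_W:=\begin{cases}
(K-\langle K\rangle_W)\one_W,&W\text{ a Whitney box},\\[2pt]
\sum_{W'\text{ child of }W}(\kappa(W')-\kappa(W))\one_{W'},&W\text{ near}.
\end{cases}
\]
These are blocks, because $\kappa(W)$ is the mean of the numbers $\kappa(W')$ by multilinearity. On a Whitney box $d\ge4\ell(W)$, so $\eps_k(K_W)\le\theta_k(K)$ for all $k\ge0$. For a near box, $\eps_k(K_W)=0$ when $k\ge1$, and $\eps_0(K_W)$ is controlled by Lemma \ref{lem:box}(i). Hence
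\begin{equation}\label{eq:sum-eps}
\sum_{k\ge0}\sup_W\eps_k(K_W)\lesssim\|K\|_{\Dini}+C_{\WBP}.
\end{equation}
By multilinearity, $\Lambda$ defines a linear functional on step functions on $\R^{(m+1)n}$, with $\Lambda(\one_W)=\kappa(W)|W|$.

\begin{lemma}\label{lem:expand}
For every step function $F$ on $\R^{(m+1)n}$ we have $\Lambda(F)=\sum_{W\in\W}\int K_WF$, and the series converges absolutely.
\end{lemma}

\begin{proof}
Take $J$ so large that $F$ vanishes outside $B_J^{m+1}$. This set is a union of $2^{(m+1)n}$ near boxes of side $2^J$. Write
\[
F=E_{-J}F+\sum_{V\subset B_J^{m+1}}\Delta_VF,
\]
where $V$ runs over boxes and only finitely many terms are nonzero. If $V$ is near, then
\[
\Lambda(\Delta_VF)=\sum_{V'\text{ child of }V}(\langle F\rangle_{V'}-\langle F\rangle_V)\kappa(V')|V'|=\int K_VF .
\]
Every other $V$ lies in a unique Whitney box $W\subset B_J^{m+1}$, and no box inside $W$ is near. By Lemma \ref{lem:box}(i),
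\[
\sum_{V\subset W}\Lambda(\Delta_VF)=\int_WK\,(F-\langle F\rangle_W)=\int K_WF .
\]
Finally, Lemma \ref{lem:box}(i) gives $|\Lambda(E_{-J}F)|\lesssim_T2^{-Jmn}\|F\|_{L^1}$, and we let $J\to\infty$. Absolute convergence holds because small boxes contribute nothing, while the boxes of side $\ell$ contribute $\lesssim_T\ell^{-mn}\|F\|_{L^1}$ in total.
\end{proof}

\subsection{The paraproducts}
The marginals of the blocks add up to $T^{*a}(1,\dots,1)$ in the following sense.

\begin{lemma}\label{lem:marg}
Let $b_a=T^{*a}(1,\dots,1)$, and let $h=\Delta_If$ for some $I\in\D$ and $f\in L^1_{\loc}$. Then
\[
\sum_{W\in\W}|\langle K_W^a,h\rangle|\lesssim_T\|h\|_{L^1}\qquad\text{and}\qquad\sum_{W\in\W}\langle K_W^a,h\rangle=\langle b_a,h\rangle .
\]
\end{lemma}

\begin{proof}
For $2^J\ge\ell(I)$ let $F_J(\x):=h(x_a)\prod_{i\ne a}\one_{B_J}(x_i)$. As $J\to\infty$, we have $\Lambda(F_J)\to\langle b_a,h\rangle$, and $\int K_WF_J\to\langle K_W^a,h\rangle$ for each $W$. Let $Q_a$ be the $a$-th factor of $W$. If $Q_a\not\supset I$, then $F_J$ is constant on $W$, and $\int K_WF_J=0$. Suppose that $Q_a\supset I$ and $\ell(Q_a)=2^k\ell(I)$. Since $F_J$ has mean zero on every box of side $\ell(I)$,
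\[
\Big|\int K_WF_J\Big|=\Big|\int(K_W-E_{W,k}K_W)F_J\Big|\le\eps_k(K_W)\|h\|_{L^1}.
\]
For each $k$ there are boundedly many such $W$. Both assertions now follow from \eqref{eq:sum-eps}, Lemma \ref{lem:expand}, and dominated convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:T1}]
If $\Lambda$ is bounded, then so is $\tau$. Hence $C_{\WBP}<\infty$, and $b_a\in\BMO$ by \eqref{eq:T1osc}.

Conversely, assume these conditions, and let $f_0,\dots,f_m$ be step functions. Then
\[
\sum_{I\in\D}\|\Delta_If_a\|_{L^1}\prod_{i\ne a}|\langle f_i\rangle_I|<\infty,
\]
because small cubes contribute nothing, and the cubes of side $\ell$ contribute at most $2\ell^{-mn}\prod_i\|f_i\|_{L^1}$. By Lemma \ref{lem:marg} and Fubini's theorem, $\sum_W\Pi^a_{K_W^a}(\f)=\Pi^a_{b_a}(\f)$. Together with Lemma \ref{lem:expand}, this proves the identity \eqref{eq:rep} for step functions.

By \eqref{eq:para}, \eqref{eq:sum-eps}, and Theorem \ref{thm:block}, the right side of \eqref{eq:rep} is a bounded form on $\prod_iL^{p_i}$, with the stated norm. For $f\in L_c^\infty$, the step functions $E_jf$, $j\ge0$, converge to $f$ boundedly a.e.\ and are supported in a fixed bounded set. Separate continuity, used in one argument after another, therefore extends \eqref{eq:rep} to all $f_i\in L_c^\infty$.
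\end{proof}

\begin{proof}[\bf Proof of (a)$\Rightarrow$(b)]
Only finitely many $Q\in\D$ satisfy $|c_Q|+|\log\ell(Q)|\le N$. So (H2) gives $C_{\WBP}<\infty$, and by the preceding proof \eqref{eq:rep} and \eqref{eq:sum-eps} hold, with $b_a\in\CMO$. It remains to show that $\eps_0(K_W)\to0$ as the first factor $Q_0$ of $W\in\W$ tends to $\infty$.

For Whitney boxes this follows from (H1), since $4\ell(W)\le d<12\ell(W)$ on $W$. A near box and its children belong to $\W$. So for near boxes it is enough to prove that $\ell(W)^{mn}\kappa(W)\to0$ along $\W$. If all factors are equal, this is (H2). Otherwise write $Q_0=z+[0,\ell)^n$ and $W=\mathbf z+\ell W_0$, where $\mathbf z=(z,\dots,z)$. By \eqref{eq:geom}, $W_0$ is one of finitely many unit boxes. By Lemma \ref{lem:box}(i),
\[
\ell^{mn}\kappa(W)=\int_{W_0}\ell^{mn}K(\mathbf z+\ell\mathbf u)\,d\mathbf u .
\]
The integrand tends to $0$ pointwise by (H1). It is dominated by $\|K\|_{\size}d(\mathbf u)^{-mn}\in L^1(W_0)$. Hence the integral tends to $0$.
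\end{proof}

\section{Approximation by smooth finite-rank operators}\label{sec:approx}
In this section we prove (b)$\Rightarrow$(b)$'$. Assume (b) and put $q:=m+1$. By \eqref{eq:para} and Theorem \ref{thm:block}, $\Lambda$ extends to a bounded form on $(L^q)^{m+1}$.

\subsection{Approximation in operator norm}
Let $\mathcal E$ be the closure, in the norm $\|\cdot\|$, of the span of the forms $\prod_{i=0}^m\langle f_i,\psi_i\rangle$ with $\psi_i\in L^{q'}$. We claim that $\Lambda\in\mathcal E$.

If $b\in\Cc$, then $E_Jb-E_{-J}b\to b$ uniformly, and each of these functions has finitely many nonzero martingale differences. So $\Pi_b^a\in\mathcal E$ by \eqref{eq:para}, and by density the same holds for all $b\in\CMO$. Likewise $U_{E_{W,k}K_W}\in\mathcal E$, and hence $U_{K_W}\in\mathcal E$ by \eqref{eq:single}. Let $\W_\eta$ be the finite set $\{W:\eps_0(K_W)>\eta\}$. Since $\eps_k\le2\eps_0$, Theorem \ref{thm:block} gives
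\[
\Big\|\sum_{W\notin\W_\eta}U_{K_W}\Big\|\lesssim\sum_{k\ge0}\min\Big\{2\eta,\sup_W\eps_k(K_W)\Big\}\to0\qquad(\eta\to0).
\]
This proves the claim.

Choose nonnegative $\phi,\chi\in\Cc$, supported in $\{|x|\le1\}$, with $\int\phi=1$ and $\chi\le\chi(0)=1$. For $0<\delta<1$ let $\phi_\delta:=\delta^{-n}\phi(\cdot/\delta)$ and
\[
A_\delta f:=\phi_\delta*(\chi(\delta\,\cdot)f),\qquad\Lambda_\delta(\f):=\Lambda(A_\delta f_0,\dots,A_\delta f_m).
\]
The $A_\delta$ are contractions on $L^q$, and their transposes converge strongly to the identity on $L^{q'}$. Since $\Lambda\in\mathcal E$, it follows that
\begin{equation}\label{eq:normconv}
\|\Lambda-\Lambda_\delta\|\to0\qquad(\delta\to0).
\end{equation}

\subsection{Uniform kernel estimates}
Write $A_\delta f=\int\chi(\delta x)f(x)\phi_\delta(\cdot-x)\,dx$ as an $L^q$-valued integral. We see that $\Lambda_\delta$ is given by integration against $K_\delta:=X_\delta\widetilde K_\delta\in\Cc(\R^{(m+1)n})$, where
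\[
X_\delta(\x):=\prod_{i=0}^m\chi(\delta x_i),\qquad
\widetilde K_\delta(\x):=\Lambda\big(\phi_\delta(\cdot-x_0),\dots,\phi_\delta(\cdot-x_m)\big).
\]
We claim that, uniformly in $\delta$,
\begin{equation}\label{eq:unif}
\theta_k(K_\delta)\lesssim_T\theta_{k-1}(K)+2^{-k},\qquad k\ge1 .
\end{equation}
Let $k\ge1$, $d=d(\x)$, and $|\x-\x'|\le2^{-k-2}d$. The boundedness of $\Lambda$ gives $|\widetilde K_\delta|\lesssim_T\delta^{-mn}$ and $|\nabla\widetilde K_\delta|\lesssim_T\delta^{-mn-1}$. So if $d\le8\delta$, then
\[
|\widetilde K_\delta(\x)|\lesssim_Td^{-mn},\qquad|\widetilde K_\delta(\x)-\widetilde K_\delta(\x')|\lesssim_T2^{-k}d^{-mn}.
\]
If $d>8\delta$, then two of the bumps have disjoint supports, both at $\x$ and at $\x'$. Thus $\widetilde K_\delta(\x)=\int K(\x+\mathbf u)\prod_i\phi_\delta(u_i)\,d\mathbf u$, and similarly at $\x'$. Here $d(\x+\mathbf u)\ge d/2$, so
\[
|\widetilde K_\delta(\x)|\lesssim_Td^{-mn},\qquad|\widetilde K_\delta(\x)-\widetilde K_\delta(\x')|\lesssim\theta_{k-1}(K)d^{-mn}.
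\]
Finally, $X_\delta(\x)=X_\delta(\x')=0$ unless $d\le4/\delta$. In that case $|X_\delta(\x)-X_\delta(\x')|\lesssim\delta2^{-k}d\lesssim2^{-k}$. These bounds prove \eqref{eq:unif}.

\subsection{Convergence of the kernels}
Apply Lemma \ref{lem:box}(ii) and \eqref{eq:kappa-norm} to $\Lambda-\Lambda_\delta$. For each $k\ge1$,
\[
\|K-K_\delta\|_{\size}\le\theta_k(K)+\theta_k(K_\delta)+2^{(k+3)mn}\|\Lambda-\Lambda_\delta\| .
\]
Let $\delta\to0$ and then $k\to\infty$. By \eqref{eq:normconv} and \eqref{eq:unif}, $\|K-K_\delta\|_{\size}\to0$. By \eqref{eq:theta-size}, $\theta_k(K-K_\delta)\to0$ for each $k$, and \eqref{eq:unif} supplies a summable majorant. Therefore
\[
\|\Lambda-\Lambda_\delta\|+\|K-K_\delta\|_{\Dini}\to0\qquad(\delta\to0).
\]
For fixed $\delta$, the test function $K_\delta$ is a $C^1$ limit of finite sums of tensor products of functions in $\Cc(\Rn)$, all supported in one compact set. For kernels supported in a fixed compact set, the $C^1$ norm controls $\|\cdot\|_{\CZ}$. This proves (b)$'$. \qed

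\section{Weighted and endpoint compactness}\label{sec:weighted}

\subsection{Bounds in terms of the Calder\'on--Zygmund norm}
The next proposition is essentially known; see \cite{GT,LZ} for part (i) and \cite{DHL} for part (ii). We need linear dependence on the constants and a weak-type hypothesis, so we give the proof. The argument for (ii) is that of \cite{Ler,LO}.

\begin{proposition}\label{pro:CZ}
Let $T$ be associated with a Dini kernel $K$. Suppose that $\|T\vec f\|_{L^{p,\infty}}\le B\prod_i\|f_i\|_{L^{p_i}}$ on $(L_c^\infty)^m$, for some $\vec p\in[1,\infty]^m$ with $p<\infty$. Put $A:=B+\|K\|_{\Dini}$. Then for all $f_i\in L_c^\infty$:
\begin{itemize}
\item[(i)] $\|T\vec f\|_{L^{1/m,\infty}}\lesssim A\prod_i\|f_i\|_{L^1}$;
\item[(ii)] there is a sparse family $\mathcal S$ with $|T\vec f|\lesssim A\,\mathcal A_{\mathcal S}\vec f$ almost everywhere.
\end{itemize}
\end{proposition}

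\begin{proof}
We may assume that $A=1$.

(i) By homogeneity, it suffices to prove $|\{|T\vec f|>1\}|\lesssim\mu$ when $\|f_i\|_{L^1}=\mu$ for all $i$. Take the Calder\'on--Zygmund decompositions $f_i=g_i+h_i$, $h_i=\sum_Qh_{i,Q}$, at height $1$. All these functions lie in $L_c^\infty$. Since $\|g_i\|_{L^{p_i}}\lesssim\mu^{1/p_i}$, we have $|\{|T\vec g|>\frac12\}|\lesssim\mu$. Let $\Omega$ be the union of all the cubes $Q^*$ and of the sets $\{Mf_i>1\}$. Then $|\Omega|\lesssim\mu$. We have
\[
T\vec f-T\vec g=\sum_{c=1}^mT(g_1,\dots,g_{c-1},h_c,f_{c+1},\dots,f_m).
\]
In the $c$-th term, the arguments other than $h_c$ have maximal functions $\lesssim1$ outside $\Omega$. Let $x\notin\Omega$, $x\in2^{k+1}Q^*\setminus2^kQ^*$, and $y_c\in Q$. Replacing $y_c$ by the center of $Q$ changes $K(x,\vec y)$ by at most $\theta_k\max\{2^k\ell(Q),\max_{i\ne c}|x-y_i|\}^{-mn}$. As $h_{c,Q}$ has integral zero, summing over dyadic annuli in the other variables gives
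\[
|T(\dots,h_{c,Q},\dots)(x)|\lesssim\theta_k\|h_{c,Q}\|_{L^1}\sum_{s\ge k}(2^s\ell(Q))^{-n}\lesssim\frac{\theta_k\|h_{c,Q}\|_{L^1}}{|2^kQ|}.
\]
Integrate in $x$ and sum over $k$ and $Q$; the sum over $Q$ is justified by separate continuity. We obtain $\|T\vec f-T\vec g\|_{L^1(\Omega^c)}\lesssim\mu$, and (i) follows.

(ii) For a cube $Q$ let $T_Q:=T(\vec f\one_{Q^*})$ and $\alpha_Q:=\prod_i\langle|f_i|\rangle_{Q^*}$. By (i) and (W2), there is a constant $C$ such that for every $Q$ the set
\[
E(Q):=\{x\in Q:|T_Q(x)|+\M(\vec f\one_{Q^*})(x)>C\alpha_Q\}
\]
has measure at most $2^{-n-3}|Q|$. Let $P$ run over the maximal dyadic subcubes of $Q$ with $|P\cap E(Q)|>2^{-n-2}|P|$. They cover $E(Q)$ up to a null set, $\sum|P|\le|Q|/2$, and $|P\cap E(Q)|\le|P|/4$.

The set $P\setminus(E(Q)\cup E(P))$ has positive measure. Looking at $\M(\vec f\one_{Q^*})$ on this set, we get $\alpha_P\le C\alpha_Q$, and by Lemma \ref{lem:far} the oscillation of $T_Q-T_P$ on $P$ is $\lesssim\alpha_Q$. On the same set $|T_Q|+|T_P|\lesssim\alpha_Q$. Hence $|T_Q-T_P|\lesssim\alpha_Q$ a.e.\ on $P$, and
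\[
|T_Q|\one_Q\le C'\alpha_Q\one_Q+\sum_P|T_P|\one_P\quad\text{a.e.}
\]
Now take a cube $Q_0$ containing the supports of the $f_i$. Partition $\Rn$ into $Q_0$ and the $3^n-1$ congruent cubes that tile each set $3^{k+1}Q_0\setminus3^kQ_0$, $k\ge0$. Each cube $Q$ of this partition has $T_Q=T\vec f$. Iterate the last inequality in each of them. The dilates $P^*$ of all the cubes that occur form the required sparse family.
\end{proof}

\subsection{From approximation to compactness}
The following lemma also specifies the extension of $T$ when $L_c^\infty$ is not dense, as happens for $p_i=\infty$.

\begin{lemma}\label{lem:ext}
Let $X_1,\dots,X_m$ be as in Theorem \ref{thm:lattice}. Let $Y\supset\Cc$ be a quasi-Banach space of functions, possibly taken modulo constants. Assume that
\begin{equation}\label{eq:apriori}
\|T'\vec f\|_Y\lesssim\|T'\|_{\CZ}\prod_i\|f_i\|_{X_i},\qquad f_i\in X_i\cap L_c^\infty,
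\end{equation}
for every operator $T'$ with $\|T'\|_{\CZ}<\infty$. If $T$ satisfies \textup{(b)}$'$, then $T$ extends from $\prod_i(X_i\cap L_c^\infty)$ to a compact operator $\prod_iX_i\to Y$, with values in the closure of $\Cc$.
\end{lemma}

\begin{proof}
Given $f_i\in X_i$, take sequences $f_i^k\in X_i\cap L_c^\infty$ that are bounded in $X_i$ and converge to $f_i$ in $L^1_{\loc}$. The truncations $f_i\one_{\{|x|\le k,\,|f_i|\le k\}}$ are one choice. For a smooth finite-rank operator $R$ we have $R\vec f^{\,k}\to R\vec f$ in $Y$. By \eqref{eq:apriori} for $T-R$ and (b)$'$, the sequence $T\vec f^{\,k}$ is Cauchy in $Y$. Interlacing two choices shows that its limit depends only on $\vec f$. So the limit defines an $m$-linear extension of $T$.

Using truncations, we get $\|T-R\|_{\prod X_i\to Y}\lesssim\|T-R\|_{\CZ}$. Each $R$ is bounded from $\prod_iX_i$ into a finite-dimensional subspace of $\Cc$. Hence the image of the unit balls under $T$ is totally bounded and lies in the closure of $\Cc$.
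\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lattice} and of (b)$'\Rightarrow$(c), (d)$'$]
Apply Proposition \ref{pro:CZ}(ii) with $p_1=\dots=p_m=m+1$. It gives \eqref{eq:apriori} whenever $Y$ is a lattice and the sparse operators are uniformly bounded from $\prod_iX_i$ to $Y$. So Lemma \ref{lem:ext} and (a)$\Rightarrow$(b)$'$ prove Theorem \ref{thm:lattice}. By \eqref{eq:sparse-w}, the spaces in (c) and (d)$'$ are of this kind.
\end{proof}

\subsection{The upper endpoint}
\begin{proof}[\bf Proof of (b)$'\Rightarrow$(e)$'$]
Let $\vec w\in A_{(\infty,\dots,\infty)}$ and $0<\lambda\le\frac1m$. By (W1) and the reverse H\"older inequality, there is $r>1$ such that
\begin{equation}\label{eq:RH}
\big(\esssup_Qw\big)\prod_{i=1}^m\langle w_i^{-r}\rangle_P^{1/r}\lesssim1\qquad\text{for all cubes }Q\subset P .
\end{equation}
Let $T'$ have kernel $K'$, and let $f_i\in L_c^\infty$ satisfy $|f_i|\le w_i^{-1}$. By Proposition \ref{pro:CZ} and \eqref{eq:sparse-w}, $T'$ maps $(L^r)^m$ to $L^{r/m}$ with norm $\lesssim\|T'\|_{\CZ}$. Since $\lambda<r/m$, Lemma \ref{lem:far} gives
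\begin{align*}
\Osc_\lambda(T'\vec f;Q)
&\lesssim\big\langle|T'(\vec f\one_{Q^*})|^{r/m}\big\rangle_Q^{m/r}+\sum_{k\ge0}\theta_k(K')\prod_i\langle w_i^{-1}\rangle_{2^{k+1}Q^*}\\
&\lesssim\|T'\|_{\CZ}\sup_{P\supset Q}\prod_i\langle w_i^{-r}\rangle_P^{1/r}.
\end{align*}
With \eqref{eq:RH}, this is \eqref{eq:apriori} for $X_i=L^\infty(w_i^\infty)$ and $Y=\BMO_\lambda(w^\infty)$.

By Lemma \ref{lem:ext}, it remains to check that every $g\in\Cc$ belongs to $\CMO_\lambda(w^\infty)$. Let $g$ be supported in a cube $B$. Only cubes $Q$ that meet $B$ matter. If $\ell(Q)\le\ell(B)$, then $(\esssup_Qw)\Osc_\lambda(g;Q)\le C_g\ell(Q)$, because $w$ is locally bounded. If $\ell(Q)>\ell(B)$, then $3Q\supset B$, and \eqref{eq:RH} gives $\esssup_Qw\le C_B|Q|^{m/r}$. Thus
\[
\big(\esssup_Qw\big)\Osc_\lambda(g;Q)\le C_g|Q|^{\frac mr-\frac1\lambda},
\]
and the exponent is negative. This proves (e)$'$.
\end{proof}

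\section{Necessity of hypotheses (H1)--(H3)}\label{sec:nec}
We show that each of (d) and (e) implies $\tau\in\F_0$, and then deduce (a)$'$ and (a). By duality,
\[
\tau(Q)=\sup\{\langle|T\vec f|\rangle_Q:|f_i|\le\one_Q\text{ for }1\le i\le m\}.
\]

\subsection{Compactness into $L^{p,\infty}$}
Assume (d), and fix $0<t<\min\{p,1\}$ and $\max\{p,1\}<s<\infty$. Compact operators are bounded. So by Proposition \ref{pro:CZ} and \eqref{eq:sparse-w}, $T$ is bounded from $(L^{ms})^m$ to $L^s$. In particular $\tau$ is bounded.

Let $Q_k\to\infty$, $|f_i^k|\le\one_{Q_k}$, and $u_k:=T\vec f^{\,k}$. It suffices to find a subsequence along which $\langle|u_k|\rangle_{Q_k}\to0$. We have $\|u_k\|_{L^s}\lesssim_T|Q_k|^{1/s}$, so by H\"older's inequality it is enough to get $\langle|u_k|^t\rangle_{Q_k}\to0$. Put
\[
g_k:=|Q_k|^{-1/p}u_k,\qquad\rho_k(v):=|Q_k|^{t/p}\langle|v|^t\rangle_{Q_k}.
\]
We must show that $\rho_k(g_k)\to0$. Each $\rho_k$ is subadditive, and $\rho_k(v)\lesssim\|v\|_{L^{p,\infty}}^t$ by Kolmogorov's inequality. By (d), after passing to a subsequence, $g_k$ converges in $L^{p,\infty}$. We may also assume that one of the following two cases occurs.

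In the first case $|Q_k|\to\infty$. Then $\|g_k\|_{L^s}\lesssim_T|Q_k|^{1/s-1/p}\to0$. So the limit in $L^{p,\infty}$ is $0$, and $\rho_k(g_k)\to0$.

In the second case $|Q_k|$ is bounded, and either $|Q_k|\to0$ or $|c_{Q_k}|\to\infty$. For fixed $l$ we have $g_l\in L^s$, and hence
\[
\rho_k(g_l)\le\big(|Q_k|^{\frac1p-\frac1s}\|g_l\one_{Q_k}\|_{L^s}\big)^t\to0\qquad(k\to\infty).
\]
Therefore $\limsup_k\rho_k(g_k)\lesssim\limsup_k\|g_k-g_l\|^t_{L^{p,\infty}}$, which tends to $0$ as $l\to\infty$. Thus $\tau\in\F_0$.

\subsection{Compactness into $\CMO$}
Assume (e), and let $\eta(Q):=\sup\Osc_1(T\vec f;Q)$, the supremum being over $f_i\in L_c^\infty$ with $|f_i|\le1$. Covering a precompact subset of $\CMO$ by finitely many small balls, we see that $\eta\in\F_0$.

Let $|f_i|\le\one_Q$ and $A\ge4$, and let $c$ attain the infimum in $\Osc_1(T\vec f;AQ)$. The size estimate gives $|T\vec f|\lesssim_TA^{-mn}$ on $AQ\setminus\frac A2Q$, and this set has at least half the measure of $AQ$. Hence $|c|\lesssim_T\eta(AQ)+A^{-mn}$. Also $\langle|T\vec f-c|\rangle_Q\le A^n\eta(AQ)$. It follows that
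\[
\tau(Q)\lesssim_TA^n\eta(AQ)+A^{-mn}.
\]
So $\tau$ is bounded. Letting $Q\to\infty$ and then $A\to\infty$ shows that $\tau\in\F_0$.

\subsection{The testing conditions}
Suppose that $\tau\in\F_0$. Then $C_{\WBP}<\infty$, and (H3) follows from \eqref{eq:T1osc} and Uchiyama's theorem. For fixed $\varphi_i\in\Cc$, the functions $\varphi_i^Q$ are uniformly bounded and supported in $AQ$, with $A$ independent of $Q$. So $|Q|^{-1}|\Lambda(\varphi_0^Q,\dots,\varphi_m^Q)|\le C\tau(AQ)\to0$. This proves (a)$'$.

Finally, assume (a)$'$. By Theorem \ref{thm:T1}, $\|\Lambda\|<\infty$, and
\[
|Q|^{-1}|\Lambda(\varphi_0^Q,\dots,\varphi_m^Q)|\le\|\Lambda\|\prod_i\|\varphi_i\|_{L^{m+1}} .
\]
By density, the limit in (a)$'$ holds for all $\varphi_i\in L_c^\infty$. Take $\varphi_i=\one_{e_i+[0,1)^n}$ with $e_i\in\Z^n$ and $e_0=0$. We obtain
\begin{equation}\label{eq:shape}
\ell(W)^{mn}\kappa(W)\to0\quad\text{for }W=\prod_{i=0}^m(Q+\ell(Q)e_i),\text{ as }Q\to\infty\text{ in }\D .
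\end{equation}
When all $e_i=0$, this is (H2). Now fix $k$. The boxes in Lemma \ref{lem:box}(ii) have the form \eqref{eq:shape} with finitely many choices of $(e_i)$. Their first factor tends to $\infty$ as $|x_0|+|\log d(\x)|\to\infty$. Hence the upper limit of $d(\x)^{mn}|K(\x)|$ is at most $\theta_k(K)$. Letting $k\to\infty$ gives (H1). The proof of Theorem \ref{thm:main} is complete. \qed

\section{Optimality of the Dini condition}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}. The idea is that the factor $L$ in Proposition \ref{pro:depth} is attained on Rademacher sums, for many values of $L$ at once. In this section implicit constants may depend on $\omega$.

\subsection{Construction}
For $L,\nu\ge1$ put
\[
c_L:=\omega(4^{-L})-\omega(4^{-L-1})\ge0,\qquad\sigma_\nu:=\sum_{L=1}^\nu Lc_L .
\]
Then $\sigma_\nu$ increases to $\sum_{L\ge1}\omega(4^{-L})$, which is infinite because $\omega$ is not Dini. Moreover,
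\begin{equation}\label{eq:cL}
\sum_{L\ge1}c_L\min\{1,2^{L-k}\}\le2\omega(2^{-k}),\qquad k\ge0 .
\end{equation}
Indeed, the sum of $c_L$ over $2L\ge k$ telescopes to at most $\omega(2^{-k})$. For $2L<k$, subadditivity gives $c_L\le2^{k-2L}\omega(2^{-k})$, so $c_L2^{L-k}\le2^{-L}\omega(2^{-k})$.

Let $x^{(1)}$ be the first coordinate of $x\in\Rn$, and let $r_k(x):=\sgn\sin(2^k\pi x^{(1)})$, $k\ge1$, be the Rademacher functions. Fix $\varphi\in\Cc((0,1)^n)$ with $\int\varphi=1$ that is invariant under $x^{(1)}\mapsto1-x^{(1)}$. Each $r_k$ is odd under this reflection, so $\langle\varphi,r_k\rangle=0$. Define
\[
v_L:=\sgn(r_1+\dots+r_L),\qquad u_L:=\sum_{I\in\D_L,\ I\subset[0,1)^n}\langle v_L\rangle_I\,\varphi^I .
\]
Then $u_L\in\Cc((0,1)^n)$, $|u_L|\lesssim1$, $|\nabla u_L|\lesssim2^L$, and $\int u_L=\int_{[0,1)^n}v_L=0$. The pairing $\langle u_L,r_k\rangle$ equals $\int_{[0,1)^n}v_Lr_k$ for $k\le L$, and it vanishes for $k>L$. By Khintchine's inequality,
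\begin{equation}\label{eq:Khin}
\langle u_L,r_1+\dots+r_N\rangle=\|r_1+\dots+r_L\|_{L^1([0,1)^n)}\gtrsim\sqrt L,\qquad N\ge L .
\end{equation}

Choose $\nu_0$ with $\sigma_{\nu_0}\ge1$. For $\nu\ge\nu_0$ let $\alpha_\nu:=\sigma_\nu^{-1}$ when defining $T_1$, and $\alpha_\nu:=\sigma_\nu^{-1/2}$ when defining $T_2$. In both cases $\alpha_\nu$ decreases to $0$. Let $P_\nu:=(\nu,0,\dots,0)+[0,1)^n$, and let $\mathcal G_\nu$ be the set of dyadic cubes $Q\subset P_\nu$ with $\ell(Q)>2^{-\nu}$. For $Q\in\mathcal G_\nu$ put
\[
H_Q(\x):=\frac{\alpha_\nu}{|Q|^m}\sum_{L=1}^\nu c_L\,u_L^Q(x_0)\,u_L^Q(x_1)\prod_{i=2}^m\varphi^Q(x_i).
\]
This is a block on $Q^{m+1}\in\W$. All its marginals vanish, because two factors have integral zero. For $|\x-\x'|\le2^{-k}\ell(Q)$ we have
\begin{equation}\label{eq:HQ}
|Q|^m|H_Q(\x)|\lesssim\alpha_\nu,\qquad
|Q|^m|H_Q(\x)-H_Q(\x')|\lesssim\alpha_\nu\sum_{L=1}^\nu c_L\min\{1,2^{L-k}\}.
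\end{equation}
Define $K^N:=\sum_{\nu\ge N}\sum_{Q\in\mathcal G_\nu}H_Q$ and $K:=K^{\nu_0}$. The sum is locally finite, so $K$ is smooth on $\R^{(m+1)n}$. Let $T$ be the integral operator with kernel $K$.

\subsection{Verification of the hypotheses}
Let $|\x-\x'|\le2^{-k-2}d(\x)$. If $H_Q(\x)$ or $H_Q(\x')$ is nonzero, then $\ell(Q)\ge d(\x)/2$, and there are at most two such cubes of each size. By \eqref{eq:cL} and \eqref{eq:HQ},
\[
\|K^N\|_{\size}\lesssim\alpha_N,\qquad\theta_k(K^N)\lesssim\alpha_N\omega(2^{-k}).
\]
So $K$ is an $\omega$-kernel. Since $K-K^N\in\Cc(\R^{(m+1)n})$ and $\alpha_N\to0$, it satisfies (H1).

We check (H2) for all cubes $P$, dyadic or not. The integral of $H_Q$ over $P^{m+1}$ is $\lesssim\alpha_\nu|Q|^{-m}|Q\cap P|^{m+1}$ in absolute value. It vanishes unless $Q$ meets both $P$ and its complement. So the cubes with $\ell(Q)=t\ell(P)$ contribute $\lesssim\alpha_N\min\{t,t^{-mn}\}|P|$ to $\int_{P^{m+1}}K^N$. Summing over the sizes gives $|\int_{P^{m+1}}K^N|\lesssim\alpha_N|P|$. The kernel $K-K^N$ is bounded and compactly supported, so $|P|^{-1}\int_{P^{m+1}}(K-K^N)\to0$ as $P\to\infty$. Letting $N\to\infty$ proves (H2).

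Finally, each $H_Q$ lives in some $P_\nu^{m+1}$ and has zero marginals. So $T^{*a}(\one_{B_J},\dots,\one_{B_J})=0$ for all $J\ge0$. Hence $T^{*a}(1,\dots,1)=0$, and (H3) holds.

\subsection{Failure of compactness and of boundedness}
Fix $p,p_1,\dots,p_m\in(1,\infty)$ and let $p_0:=p'$. Put
\[
f_0^\nu=f_1^\nu:=\nu^{-\frac12}(r_1+\dots+r_{2\nu})\one_{P_\nu},\qquad f_i^\nu:=\one_{P_\nu}\quad(2\le i\le m).
\]
By Khintchine's inequality, $\|f_i^\nu\|_{L^{p_i}}\lesssim1$. Let $Q\in\mathcal G_\nu\cap\D_j$, so that $0\le j<\nu$, and let $L\le\nu$. On $Q$, the function $r_k$ is constant for $k\le j$ and equals $r_{k-j}^Q$ for $k>j$. So by \eqref{eq:Khin},
\[
|Q|^{-1}\langle f_0^\nu,u_L^Q\rangle=\nu^{-\frac12}\langle u_L,r_1+\dots+r_{2\nu-j}\rangle\gtrsim(L/\nu)^{\frac12}.
\]
Since $\sum_{Q\in\mathcal G_\nu}|Q|=\nu$, we obtain
\begin{equation}\label{eq:lower}
\|T\vec f^{\,\nu}\|_{L^p}\gtrsim\Lambda(\f^\nu)\gtrsim\alpha_\nu\sum_{Q\in\mathcal G_\nu}|Q|\sum_{L=1}^\nu c_L\frac L\nu=\alpha_\nu\sigma_\nu .
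\end{equation}
For $T_2$ the right side is $\sigma_\nu^{1/2}\to\infty$, so $T_2$ is unbounded.

For $T_1$, \eqref{eq:HQ} gives $\sum_k\sup_{Q\in\mathcal G_\nu}\eps_k(H_Q)\lesssim\alpha_\nu\sum_{L\le\nu}(L+2)c_L\lesssim1$. As the marginals vanish, $U_{H_Q}$ is integration against $H_Q$. Apply Theorem \ref{thm:block} for each $\nu$, and then H\"older's inequality in $\nu$:
\[
|\Lambda(\f)|\lesssim\sum_\nu\prod_{i=0}^m\|f_i\one_{P_\nu}\|_{L^{p_i}}\le\prod_{i=0}^m\|f_i\|_{L^{p_i}} .
\]
Thus $T_1$ is bounded. The functions $T_1\vec f^{\,\nu}$ are supported in the disjoint cubes $P_\nu$, and by \eqref{eq:lower} their $L^p$ norms are bounded below. They have no convergent subsequence, so $T_1$ is not compact. \qed

\end{document}
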